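\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,latexsym}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{thrm}{Theorem}[section]
\newtheorem{lemma}[thrm]{Lemma}
\newtheorem{cor}[thrm]{Corollary}
\numberwithin{equation}{section}

\def\P{\mathbb{P}}
\def\E{\mathbb{E}}
\def\R{\mathbb{R}}
\def\N{\mathbb{N}}
\def\F{\mathcal{F}}
\def\dd{\,\mathrm{d}}
\def\ei{\mathrm{ei}}
\def\es{\mathrm{es}}

\begin{document}

\title{\Large\bf A short proof of the invariance principle for the maximum
of branching Brownian motion in random environment}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Hou, Ren and Song showed that the maximum $M_t$ of branching Brownian motion in a
random spatial environment stays within $O(\ln t)$ of a function of the environment,
and deduced an annealed invariance principle. We give a short proof of both results
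under the same assumptions. One explicit subsolution of the F-KPP equation replaces
the change of measure, the second moment method and the barrier estimates. The same
argument gives the quenched strong law for $M_t$ whenever the offspring mean is finite.
\end{abstract}

\noindent\textbf{AMS 2020 Mathematics Subject Classification:} 60J80; 60K37; 60F17; 35K57.

\medskip
\noindent\textbf{Keywords and Phrases:} Branching Brownian motion, random environment,
invariance principle, F-KPP equation, subsolution.

\section{Introduction}

\subsection{Background and assumptions}

In classical branching Brownian motion (BBM), particles follow independent Brownian
paths on $\R$ and each divides in two at rate one. The rightmost position $M_t$ has
speed $\sqrt2$ by the work of Kolmogorov, Petrovskii and Piskounov \cite{KPP}, and
Bramson \cite{Bramson} found that it trails $\sqrt2\,t$ by $\frac{3}{2\sqrt2}\ln t$.
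A branching rate that varies randomly in space produces much larger fluctuations.
\v{C}ern\'y and Drewitz \cite{CD} proved for branching random walk on $\mathbb Z$ that
they are of order $\sqrt t$ and have a Brownian limit. Hou, Ren and Song \cite{HRS}
proved the corresponding theorem for BBM. Our aim is a short proof of their theorem.

Let $\xi=(\xi(x))_{x\in\R}$ be a positive process on $(\Omega,\F,\P)$, and let $(p_k)$
be an offspring law with $p_0=0$ and $m:=\sum_k kp_k\in(1,\infty)$. Given $\xi$, start
with one particle at $x$. Particles move as independent standard Brownian motions. A
particle at $y$ branches at rate $\xi(y)$, leaving $k$ children at $y$ with probability
$p_k$. We write $\mathrm P^\xi_x$ for this quenched law and $\P\times\mathrm P^\xi_x$
for the annealed law. If $N(t)$ is the population at time $t$ and $X^\nu_t$ the
position of $\nu\in N(t)$, then
$$M_t:=\max_{\nu\in N(t)}X^\nu_t .$$
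We keep the three assumptions of \cite{HRS}. Put $\F_x:=\sigma(\xi(z):z\le x)$ and
$\F^y:=\sigma(\xi(z):z\ge y)$.

\begin{itemize}
\item[{\bf(H1)}]
{\bf(a)} Almost every path of $\xi$ is uniformly H\"older continuous.

{\bf(b)} For some constants $0<\ei\le\es<\infty$, almost surely $\ei\le\xi\le\es$ on $\R$.

{\bf(c)} $\xi(x+y,\omega)=\xi(x,\theta_y\omega)$ for an ergodic group
$(\theta_y)_{y\in\R}$ of measure-preserving maps of $\Omega$.

{\bf(d)} There is a continuous non-increasing $\zeta\ge0$ with
$\sum_{k\ge0}\zeta(k)<\infty$ such that, for $x\le y$, $X\in L^1(\F_x)$ and
$Y\in L^1(\F^y)$,
$$|\E(X|\F^y)-\E X|\le\zeta(y-x)\,\E|X|,\qquad
  |\E(Y|\F_x)-\E Y|\le\zeta(y-x)\,\E|Y| .$$
\end{itemize}

The speed is defined through generalized principal eigenvalues. Write $q:=(m-1)\xi$ and
$$L_\lambda\phi:=\tfrac12\phi''-\lambda\phi'+\big(\tfrac12\lambda^2+q\big)\phi
=e^{\lambda x}\big(\tfrac12\partial_{xx}+q\big)(e^{-\lambda x}\phi).$$
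Let $\mathcal A_\infty$ consist of the positive $\phi\in C^2(\R)$ for which
$\phi'/\phi$ is bounded and $x^{-1}\ln\phi(x)\to0$ as $|x|\to\infty$. The following
facts, due to Berestycki and Nadin \cite[Section 5]{BN} and Nadin \cite{Nadin}, are
needed to state the theorem. There is a non-random even function $\gamma$ such that,
almost surely, for all $\lambda$,
\begin{equation}\label{gamma}
\gamma(\lambda)
=\sup\{\alpha:\exists\phi\in\mathcal A_\infty,\ L_\lambda\phi\ge\alpha\phi\}
=\inf\{\alpha:\exists\phi\in\mathcal A_\infty,\ L_\lambda\phi\le\alpha\phi\}.
\end{equation}
It satisfies $(m-1)\ei\le\gamma(\lambda)-\lambda^2/2\le(m-1)\es$. For some $\rho\ge0$
it is constant on $[-\rho,\rho]$ and strictly increasing on $(\rho,\infty)$. For
$|\lambda|>\rho$, exactly one $\phi(\cdot,\lambda)\in\mathcal A_\infty$ satisfies
$L_\lambda\phi=\gamma(\lambda)\phi$ and $\phi(0,\lambda)=1$. Let $\lambda^*$ minimize
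$\gamma(\lambda)/\lambda$ over $\lambda>0$, and put
$$a:=\gamma(\lambda^*),\qquad v^*:=a/\lambda^* .$$
The other two assumptions are:
\begin{itemize}
\item[{\bf(H2)}] $\gamma(\lambda^*)>(m-1)\es$.
\item[{\bf(H3)}] $m_2:=\sum_k k^2p_k<\infty$.
\end{itemize}
Under {\bf(H2)} we have $\lambda^*>\rho$, so we may set
$\psi(x):=e^{\lambda^*x}\phi(x,-\lambda^*)$. This function solves
$\frac12\psi''+q\psi=a\psi$ and increases from $0$ to $\infty$
(see Lemma \ref{riccati}). As in \cite{HRS}, $M_t$ will be compared with the point
$V_t$ defined by
\begin{equation}\label{defV}
\psi(V_t)=e^{at}.
\end{equation}

By McKean's representation \cite{McKean}, the law of $M_t$ is governed by the F-KPP
equation
$$u_t=\tfrac12u_{xx}+\xi F(u),\qquad F(u):=1-u-\sum_k p_k(1-u)^k .$$
The speed of its front is treated in Freidlin \cite[Chapter 7]{Freidlin}. Nolen
\cite{Nolen} obtained Gaussian fluctuations for fronts faster than $v^*$. Drewitz and
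Schmitz \cite{DS} did so at the critical speed, by adapting the method of \cite{CD}.
\v{C}ern\'y, Drewitz and Oswald \cite{CDO} showed that $M_t$ is tight around its
quenched median; see \cite{CDa} for the lattice model. They observed that tightness and
\cite{DS} together give the non-functional central limit theorem for $M_t$.

The hard part of \cite{HRS} is the lower bound on $M_t$. Following \cite{CD,DS}, it is
proved by a truncated second moment argument. This requires a polynomial lower bound
for the probability that the hitting times of a tilted diffusion stay above a random
barrier and end close to it. That bound is obtained by joining two independent copies
of the diffusion and by a long multiscale analysis \cite[Sections 3.2 and 3.4]{HRS}.

We write down a subsolution instead. After division by $e^{-at}\psi(x)$ and a change of
variable $y=h(x)-t$, the linearized backward equation becomes a heat equation with no
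drift and no potential. The curve $x=V_t$ turns into a path that resembles a centered
random walk. Our subsolution is the bump $(1-z^2)_+^3$, moving in a tube below this
path. If the tube has center $c(t)$ and half-width $w(t)$, the logarithm of the
amplitude has to change by a multiple of $\int(c'^2+w'^2+w^{-2})\dd t$. Linear
interpolation over dyadic blocks gives a tube for which this integral is logarithmic in
the length of the time interval.

Several ingredients have earlier sources. The comparison with $V_t$ and the upper bound
on $M_t$ are taken from \cite{HRS}. Dyadic blocks, and the passage from a polynomially
small probability to an almost sure bound, appear in \cite{CD,HRS}. Subsolutions built
from the linearized equation were used in periodic media by Hamel, Nolen, Roquejoffre
and Ryzhik \cite{HNRR}. Integral costs for moving tubes are familiar from Novikov
\cite{Novikov} and Harris and Roberts \cite{HR}. Lifshits and Nikitin \cite{LN} proved
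that one-sided approximation of a Brownian path takes logarithmic energy, and Lemma
\ref{energy} is a bound of that type with both ends constrained. Lemma \ref{gordin} is
an instance of Gordin's martingale approximation \cite{Gordin}. What we add is the
subsolution of Lemma \ref{sub}, which makes an energy bound sufficient.

\subsection{Main results}

For $t\ge1$ define the increasing function
$$\ell(t):=\ln t+\sum_k k\,(k\wedge t)\,p_k .$$
Dominated convergence gives $\ell(t)=o(t)$, and under {\bf(H3)} we have
$\ell(t)\le\ln t+m_2$.

\begin{thrm}\label{distance}
Suppose {\bf(H1)} and {\bf(H2)} hold. There is a non-random $\Gamma<\infty$ such that,
for $\P$-almost every $\omega$ and every $x\in\R$,
$$\limsup_{t\to\infty}\frac{|M_t-V_t|}{\ell(t)}\le\Gamma,\qquad
\mathrm P^\xi_x\mbox{-a.s.}$$
In particular, if {\bf(H3)} also holds, this is true with $\ln t$ in place of $\ell(t)$.
\end{thrm}

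\begin{cor}\label{lln}
Under {\bf(H1)} and {\bf(H2)}, for $\P$-almost every $\omega$ and every $x\in\R$, we
have $M_t/t\to v^*$, $\mathrm P^\xi_x$-a.s.
\end{cor}

\begin{thrm}\label{invariance}
Suppose {\bf(H1)}, {\bf(H2)} and {\bf(H3)} hold. Then
$\sigma^2:=\lim_{x\to\infty}x^{-1}\E\big[(\ln\phi(x,-\lambda^*))^2\big]$ exists and is
finite. Put $\tilde\sigma^2:=\sigma^2v^*/(\lambda^*)^2$. Under
$\P\times\mathrm P^\xi_0$:

(i) $(M_t-v^*t)/\sqrt t$ converges in law to $\mathcal N(0,\tilde\sigma^2)$ as
$t\to\infty$;

(ii) if $\sigma^2>0$, the processes
$$\Big(\frac{M_{nt}-v^*nt}{\tilde\sigma\sqrt n}\Big)_{t\ge0},\qquad n\in\N,$$
converge in law in $C[0,\infty)$ to standard Brownian motion.
\end{thrm}

Theorem \ref{invariance} is the main result of \cite{HRS}, Theorem 1.6 there. Theorem
\ref{distance} under {\bf(H3)} gives their Theorem 1.5, and Corollary \ref{lln} is
their Corollary 1.4 without the condition $\sum_k(k\ln k)p_k<\infty$. Their
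description of the limits of the additive martingales is not needed, and we do not
reprove it. No result of \cite{CD,DS,HRS} is used below. Besides the facts about
$\gamma$ listed above, we rely only on textbook results.

\section{Preliminaries}

From now on {\bf(H1)} and {\bf(H2)} are in force. The letter $C$ denotes a finite
non-random constant that may change from line to line; numbered constants are fixed.
None of them depends on $n$, $t$ or $x$.

\subsection{Basic facts about the particle system}

In this subsection $\xi$ is a fixed continuous function with values in $[\ei,\es]$.

\begin{lemma}\label{mart}
(i) The process $W_t:=e^{-at}\sum_{\nu\in N(t)}\psi(X^\nu_t)$ satisfies
$\sup_tW_t<\infty$, $\mathrm P^\xi_x$-a.s.

(ii) Let $U:[0,T]\times\R\to[0,1]$ be continuous. Suppose that $[0,T]$ is divided into
finitely many closed intervals, on each of which $U$ is $C^{1,2}$ and
\begin{equation}\label{subsol}
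U_t+\tfrac12U_{xx}+\xi F(U)\ge0 .
\end{equation}
Then $\mathrm P^\xi_x\big(U(T,X^\nu_T)>0\mbox{ for some }\nu\in N(T)\big)\ge U(0,x)$.
\end{lemma}
\textbf{Proof:}
As $\xi$ is bounded and $m<\infty$, there are finitely many branchings in bounded
time. We apply It\^o's formula between branchings and compensate the jumps.

(i) The drift of $W$ is $e^{-at}\sum_\nu(\frac12\psi''+q\psi-a\psi)(X^\nu_t)=0$. So $W$
is a non-negative local martingale, and its paths are bounded.

(ii) Let $Q_t:=\prod_{\nu\in N(t)}(1-U(t,X^\nu_t))$. A branching changes one factor
$1-U$ into $(1-U)^k$ with probability $p_k$, so the mean change of that factor is
$-F(U)$. Hence the drift of $Q$ is
$$-\sum_{\nu\in N(t)}\big(U_t+\tfrac12U_{xx}+\xi F(U)\big)(t,X^\nu_t)
\prod_{\mu\ne\nu}\big(1-U(t,X^\mu_t)\big)\le0 .$$
Being bounded, $Q$ is a supermartingale. Thus
$\mathrm P^\xi_x(Q_T=1)\le\mathrm E^\xi_xQ_T\le1-U(0,x)$.
\hfill$\Box$

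\begin{lemma}\label{many}
Let $\beta:=(1-p_1)\ei>0$. Then $\mathrm P^\xi_x$-a.s., for all large integers $r$, at
least $e^{\beta r/2}$ particles lie within distance $r^{2/3}$ of $x$ at time $r$.
\end{lemma}
\textbf{Proof:}
If a branching at $y$ produces two or more children, mark it with probability
$\ei/\xi(y)$. Starting from the initial particle, keep two children at each marked
branching and one child at every other branching. Marks arrive at rate $\beta$ whatever
the position, so the kept particles form a binary BBM of rate $\beta$. Their number is
a Yule process, and $e^{-\beta r}$ times this number has an almost surely positive
limit. Let $Z_r$ count the kept particles farther than $r^{2/3}$ from $x$ at time $r$.
The Gaussian tail bound gives $e^{-\beta r}\mathrm E^\xi_xZ_r\le2\exp(-r^{1/3}/2)$,
which is summable over $r\in\N$. Hence $e^{-\beta r}Z_r\to0$ almost surely, and the
claim follows.
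\hfill$\Box$

\subsection{Properties of $\psi$}

Put $\kappa:=\sqrt{2(a-(m-1)\es)}$ and $K:=\sqrt{2(a-(m-1)\ei)}$. By {\bf(H2)},
$0<\kappa\le K$. We study $b=\psi'/\psi$, and its derivative $g$ with respect to the
eigenvalue, through the usual Riccati equation.

\begin{lemma}\label{riccati}
There are $C^1$ processes $b$ and $g$, adapted to $(\F_x)$, with
$(b,g)(x)=(b,g)(0)\circ\theta_x$ and the following properties.

(1) $b'+b^2=2(a-q)$ and $\frac12g'+bg=1$. Moreover $\kappa\le b\le K$ and
$1/K\le g\le1/\kappa$.

(2) For each $y$ there are $\F^y$-measurable continuous processes $\hat b,\hat g$ such
that
$$|b(x)-\hat b(x)|+|g(x)-\hat g(x)|\le Ce^{-\kappa(x-y)},\qquad x\ge y .$$

(3) Almost surely $\psi(x)=\exp\int_0^xb$ for all $x$. Also $\E b(0)=\lambda^*$ and
$\E g(0)=\lambda^*/a$.
\end{lemma}
\textbf{Proof:}
(1) Since $\kappa^2\le2(a-q)\le K^2$, the interval $[\kappa,K]$ is forward invariant
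for $b'=2(a-q)-b^2$. Two solutions on $[y,\infty)$ with values in this interval satisfy
$(b_1-b_2)'=-(b_1+b_2)(b_1-b_2)$, so
\begin{equation}\label{contract}
|b_1(x)-b_2(x)|\le Ke^{-2\kappa(x-y)},\qquad x\ge y .
\end{equation}
The solutions started from the value $\kappa$ at $-j$ therefore converge locally
uniformly as $j\to\infty$. The limit $b$ is adapted. By \eqref{contract} it is the only
solution on $\R$ with values in $[\kappa,K]$, so it commutes with shifts. The assertions
about $g$ follow from the definition
$$g(x):=2\int_{-\infty}^x\exp\Big\{-2\int_z^xb\Big\}\dd z .$$

(2) Construct $\hat b,\hat g$ in the same way from the environment $\xi(\cdot\vee y)$.
Then \eqref{contract} applies to $b-\hat b$. From
$(g-\hat g)'+2b(g-\hat g)=2(\hat b-b)\hat g$ we get
$$|g(x)-\hat g(x)|\le\kappa^{-1}\big(1+2K(x-y)\big)e^{-2\kappa(x-y)},\qquad x\ge y .$$

(3) For $\alpha>(m-1)\es$, let $b_\alpha$ be the process constructed in (1) with
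$\alpha$ in place of $a$. Put $\Lambda(\alpha):=\E b_\alpha(0)>0$. By the ergodic
theorem, $\phi_\alpha(x):=\exp\int_0^x(b_\alpha-\Lambda(\alpha))$ belongs to
$\mathcal A_\infty$ almost surely. The Riccati equation says that
$L_{-\Lambda(\alpha)}\phi_\alpha=\alpha\phi_\alpha$. Using $\phi_\alpha$ in both
formulas of \eqref{gamma}, and recalling that $\gamma$ is even, we obtain
\begin{equation}\label{inverse}
\gamma(\Lambda(\alpha))=\alpha .
\end{equation}
In particular $\gamma(\Lambda(a))=\gamma(\lambda^*)>\gamma(0)$, so
$\Lambda(a)=\lambda^*$ by strict monotonicity. Uniqueness of the eigenfunction gives
$\phi_a=\phi(\cdot,-\lambda^*)$, that is, $\psi(x)=\exp\int_0^xb$.

The bounded function $\delta=b_\alpha-b$ solves
$\delta'+(b_\alpha+b)\delta=2(\alpha-a)$. Therefore
$$\frac{b_\alpha(x)-b(x)}{\alpha-a}
=2\int_{-\infty}^x\exp\Big\{-\int_z^x(b_\alpha+b)\Big\}\dd z\in[0,2/\kappa].$$
It follows that $b_\alpha\to b$ uniformly as $\alpha\to a$, and then that the quotient
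tends boundedly to $g(x)$. Thus $\Lambda'(a)=\E g(0)$. By \eqref{inverse} and the
definition of $\lambda^*$, the function $\alpha/\Lambda(\alpha)$ has a minimum at $a$,
which is an interior point of its domain. Hence $a\Lambda'(a)=\Lambda(a)=\lambda^*$.
\hfill$\Box$

\medskip
By \eqref{defV} we have $\int_0^{V_t}b=at$. Together with the ergodic theorem, this
gives
\begin{equation}\label{V}
V_0=0,\qquad V_t'=\frac a{b(V_t)}\in\Big[\frac aK,\frac a\kappa\Big],\qquad
\lim_{t\to\infty}\frac{V_t}t=v^*\quad\P\mbox{-a.s.}
\end{equation}
Define
\begin{equation}\label{hRS}
h(x):=\int_0^xg,\qquad R(x):=h(x)-\frac{\ln\psi(x)}a,\qquad
S(x):=\ln\psi(x)-\lambda^*x .
\end{equation}
By Lemma \ref{riccati}, the derivatives $R'=g-b/a$ and $S'=b-\lambda^*$ are bounded and
have mean zero.

\begin{lemma}\label{gordin}
Let $G$ be $R$ or $S$. There is an $(\F_k)_{k\ge0}$-martingale $(Y_k)$ with $Y_0=0$,
whose increments are stationary, ergodic and bounded by $C$, such that almost surely
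$|G(x)-Y_{\lfloor x\rfloor}|\le C$ for all $x\ge0$.
\end{lemma}
\textbf{Proof:}
The variable $\eta_j:=G(j)-G(j-1)$ is bounded, centered and $\F_j$-measurable. For
$j\ge2$, Lemma \ref{riccati}(2) shows that it is within $Ce^{-\kappa j/2}$ of an
$\F^{j/2}$-measurable variable. So {\bf(H1)(d)} gives
$$\|\E(\eta_j|\F_0)\|_\infty\le C\big(e^{-\kappa j/2}+\zeta(j/2)\big),$$
which is summable. Hence $Z_k:=\sum_{j>k}\E(\eta_j|\F_k)=Z_0\circ\theta_k$ is bounded.
Set $Y_k:=G(k)+Z_k-Z_0$. Then
$Y_k-Y_{k-1}=\eta_k+Z_k-Z_{k-1}=Y_1\circ\theta_{k-1}$, and this has conditional mean
zero given $\F_{k-1}$. The increments are ergodic because {\bf(H1)(d)} makes $\theta_1$
mixing on $\sigma(\xi)$. The last assertion holds since $G'$ and $Z_k$ are bounded.
\hfill$\Box$

\section{Proof of the main results}

\subsection{Proof of Theorem \ref{distance}}

The lower bound uses the randomness of the environment only through the next lemma,
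which is proved in Subsection \ref{s:energy}.

\begin{lemma}\label{energy}
For $\P$-almost every $\omega$ and all large integers $n$, there is a continuous
piecewise linear function $f$ on $[0,n]$ such that
$$f\le R,\qquad |f(0)|\le C,\qquad |f(n)-R(n)|\le C,\qquad
\int_0^nf'(x)^2\dd x\le C\ln n .$$
\end{lemma}

Write $\ell_n:=\ell(n)$ and $T_n:=a^{-1}\ln\psi(n)$, so that $V_{T_n}=n$ and
$T_n\le Kn/a$.

\begin{lemma}\label{sub}
There is a non-random $C_1$ such that, for $\P$-almost every $\omega$ and all large $n$,
$$\mathrm P^\xi_x\big(M_{T_n}\ge n-2K\ell_n\big)\ge e^{-C_1\ell_n}
\qquad\mbox{whenever }|x|\le\ell_n^{3/4}.$$
\end{lemma}
\textbf{Proof:}
Abbreviate $T=T_n$ and $\ell=\ell_n$, and take $f$ from Lemma \ref{energy}. For
$t\in[0,T]$ put
\begin{align*}
w(t)&:=\sqrt{\ell^2+t\wedge(T-t)},\qquad c(t):=f(V_t)+\ell-w(t),\\
A(t)&:=(K^2+1)\ell+\int_t^T\Big(C_0\big(c'^2+w'^2+w^{-2}\big)+\frac{\es\,\ell}n\Big),
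\end{align*}
where $C_0$ is chosen in Step 1. These functions are continuous and piecewise $C^1$. We
shall apply Lemma \ref{mart}(ii) to
$$U(t,x):=e^{-at}\psi(x)\,\Phi\big(t,h(x)-t\big),$$
where
$$\Phi(t,y):=e^{-A(t)}(1-z^2)_+^3,\qquad z:=\frac{y-c(t)}{w(t)} .$$
Since $\psi$, $h$ and $z\mapsto(1-z^2)_+^3$ are $C^2$, the function $U$ has the required
regularity.

\smallskip
{\bf Step 1: the linear inequality.}
The equations $\frac12\psi''+q\psi=a\psi$ and $\frac12g'+bg=1$ give
\begin{align}
U_t+\tfrac12U_{xx}+qU
&=e^{-at}\psi\,\Big(\Phi_t+\big(\tfrac12g'+bg-1\big)\Phi_y+\tfrac12g^2\Phi_{yy}\Big)
\nonumber\\
&=e^{-at}\psi\,\big(\Phi_t+\tfrac12g^2\Phi_{yy}\big).\label{heat}
\end{align}
Where $|z|\ge1$, all of $\Phi$, $\Phi_t$ and $\Phi_{yy}$ vanish. Where $|z|<1$, put
$s:=1/(w(1-z^2))$. Direct differentiation gives
$$\frac{\Phi_t}\Phi=-A'+6z(c'+zw')s,\qquad
\frac{\Phi_{yy}}\Phi=24s^2-\frac{30s}w .$$
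Using $1/K\le g\le1/\kappa$, and then minimizing over $s$, we find
$$\frac{\Phi_t+\frac12g^2\Phi_{yy}}\Phi
\ge-A'+\frac{12s^2}{K^2}-\Big(6|c'|+6|w'|+\frac{15}{\kappa^2w}\Big)s
\ge-A'-C_0\big(c'^2+w'^2+w^{-2}\big)$$
for a constant $C_0$ depending only on $\kappa$ and $K$. By the definition of $A$, the
right side equals $\es\,\ell/n$. So \eqref{heat} yields
\begin{equation}\label{linear}
U_t+\tfrac12U_{xx}+qU\ge\frac{\es\,\ell}n\,U .
\end{equation}

{\bf Step 2: the nonlinear term.}
By \eqref{defV} and \eqref{hRS}, $R(V_t)=h(V_t)-t$. If $U(t,x)>0$, then
$$h(x)-t<c(t)+w(t)=f(V_t)+\ell\le h(V_t)-t+\ell .$$
Since $h'\ge1/K$, this forces $x\le V_t+K\ell$. Hence
$e^{-at}\psi(x)=\psi(x)/\psi(V_t)\le e^{K^2\ell}$. As $A\ge(K^2+1)\ell$, we conclude
that $0\le U\le e^{-\ell}\le1/n$ everywhere. For $0\le u\le1/n$,
$$(m-1)u-F(u)=\sum_kp_k\big(ku-1+(1-u)^k\big)
\le\sum_kp_k\big(ku\wedge k^2u^2\big)\le\frac{\ell}n\,u .$$
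Thus $\xi F(U)\ge qU-\es\,\ell\,U/n$, and \eqref{linear} implies \eqref{subsol}.

\smallskip
{\bf Step 3: the values at times $0$ and $T$.}
We have $|w'|=1/(2w)$ and
$$\int_0^Tw^{-2}\dd t=2\ln\Big(1+\frac T{2\ell^2}\Big)\le C\ln n .$$
By \eqref{V} and Lemma \ref{energy},
$$\int_0^T\big(f'(V_t)V_t'\big)^2\dd t\le\frac a\kappa\int_0^nf'(x)^2\dd x\le C\ln n .$$
Since $T\le Kn/a$, these bounds give $A(0)\le C\ell$.

At time $0$ we have $z=(h(x)-f(0))/\ell$. If $|x|\le\ell^{3/4}$ and $n$ is large, then
$|z|\le1/2$, and so
$$U(0,x)\ge(3/4)^3e^{-K|x|-A(0)}\ge e^{-C_1\ell}.$$
At time $T$ we have $c(T)=f(n)$ and $w(T)=\ell$. So $U(T,x)>0$ implies
$$h(x)>T+f(n)-\ell\ge T+R(n)-C-\ell=h(n)-C-\ell ,$$
and hence $x\ge n-2K\ell$ when $n$ is large. Lemma \ref{mart}(ii) now gives the claim.
\hfill$\Box$

\medskip
\noindent\textbf{Proof of Theorem \ref{distance}:}
Fix $x$ and an environment for which Lemmas \ref{riccati} and \ref{sub} hold. We have
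$\psi(M_t)/\psi(V_t)\le W_t$ and $(\ln\psi)'\ge\kappa$. So Lemma \ref{mart}(i) shows
that $\sup_t(M_t-V_t)<\infty$, $\mathrm P^\xi_x$-a.s.

For the lower bound, put $r_n:=\lceil2(C_1+1)\ell_n/\beta\rceil$ and $t_n:=r_n+T_n$. Let
$E_n$ be the event that at least $e^{(C_1+1)\ell_n}$ particles lie in
$[-\ell_n^{3/4},\ell_n^{3/4}]$ at time $r_n$. For large $n$ we have
$|x|+r_n^{2/3}\le\ell_n^{3/4}$. By Lemma \ref{many}, almost surely $E_n$ occurs for all
large $n$. The branching property at time $r_n$ and Lemma \ref{sub} give, for large $n$,
$$\mathrm P^\xi_x\big(E_n,\ M_{t_n}<n-2K\ell_n\big)
\le\big(1-e^{-C_1\ell_n}\big)^{e^{(C_1+1)\ell_n}}\le\exp(-e^{\ell_n})\le e^{-n}.$$

It remains to fill in the times between the $t_n$. Since
$0\le\ell_{n+1}-\ell_n\le1+m$, there is a constant $C_2$ with $0<t_{n+1}-t_n\le C_2$.
Follow the rightmost particle at time $t_n$, passing to the first child at each
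branching. The resulting path is a Brownian motion, so
$$\mathrm P^\xi_x\Big(\inf_{t_n\le t\le t_{n+1}}M_t<M_{t_n}-\ln n\Big)
\le2\exp\Big\{-\frac{(\ln n)^2}{2C_2}\Big\}.$$
Both bounds are summable. By the Borel--Cantelli lemma and \eqref{V}, almost surely, for
all large $n$ and all $t\in[t_n,t_{n+1}]$,
$$M_t\ge n-(2K+1)\ell_n,\qquad V_t\le n+\frac a\kappa(r_n+C_2).$$
Thus $V_t-M_t\le C\ell_n$. Finally $n\le V_t\le at/\kappa$, and
$\ell(ut)\le u\ell(t)+\ln u$ for $u\ge1$. Hence $\ell_n\le C\ell(t)$, which completes
the proof.
\hfill$\Box$

\medskip
\noindent\textbf{Proof of Corollary \ref{lln}:}
Combine Theorem \ref{distance} with $\ell(t)=o(t)$ and \eqref{V}.
\hfill$\Box$

\subsection{Proof of Theorem \ref{invariance}}

We use the martingale invariance principle \cite[Theorem 18.3]{Billingsley}: if a
martingale $(Y_k)$ with $Y_0=0$ has stationary ergodic increments of finite variance
$\sigma^2$, then $(n^{-1/2}Y_{\lfloor nx\rfloor})_{x\ge0}$ converges in law in
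$D[0,\infty)$ to $\sigma B$, where $B$ is a standard Brownian motion. The case
$\sigma=0$ is trivial.

\medskip
\noindent\textbf{Proof of Theorem \ref{invariance}:}
Let $(Y_k)$ be the martingale of Lemma \ref{gordin} for $S=\ln\phi(\cdot,-\lambda^*)$.
Since $|S(x)-Y_{\lfloor x\rfloor}|\le C$, the limit $\sigma^2$ exists and equals
$\E Y_1^2$. For the same reason, $n^{-1/2}S(n\,\cdot)$ converges in law to $\sigma B$
in $C[0,\infty)$.

By \eqref{defV}, $\lambda^*V_t+S(V_t)=\lambda^*v^*t$. Therefore
$$\frac{V_{nt}-v^*nt}{\sqrt n}
=-\frac1{\lambda^*\sqrt n}\,S\Big(n\cdot\frac{V_{nt}}n\Big).$$
By \eqref{V}, almost surely $V_{nt}/n\to v^*t$ locally uniformly in $t$. This limit is
non-random, and composition of continuous functions is continuous for locally uniform
convergence. So the right side converges in law in $C[0,\infty)$ to
$(-\sigma B_{v^*t}/\lambda^*)_{t\ge0}$, which has the law of $\tilde\sigma B$.

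The paths of $M$ are continuous, because $p_0=0$ and there is no explosion. By Theorem
\ref{distance} and {\bf(H3)}, $\P\times\mathrm P^\xi_0$-almost surely
$$\sup_{0\le t\le L}|M_{nt}-V_{nt}|=O(\ln n)=o(\sqrt n)\qquad\mbox{for every }L>0 .$$
Hence $\big((M_{nt}-v^*nt)/\sqrt n\big)_{t\ge0}$ also converges in law to
$\tilde\sigma B$, which proves (ii). Taking $t=1$ gives (i) along the integers, whether
or not $\sigma>0$. Real times follow because $M_t-M_{\lfloor t\rfloor}=O(\ln t)$ almost
surely, by Theorem \ref{distance} and \eqref{V}.
\hfill$\Box$

\subsection{Proof of Lemma \ref{energy}}\label{s:energy}

Let $n\ge6$, and choose $k$ with $3\cdot2^k\le n<6\cdot2^k$. Let $x_0<\dots<x_J$ be the
points
$$0,\ 1,\ 2,\ 4,\ \dots,\ 2^k,\ n-2^k,\ \dots,\ n-4,\ n-2,\ n-1,\ n .$$
Then $J=2k+3$, so $2^J\le n^2$. Write $d_j$ for the length of the block
$I_j:=[x_{j-1},x_j]$, and put $D_j:=\max_{I_j}R-\min_{I_j}R$ and $D_0=D_{J+1}:=0$. The
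lengths of neighboring blocks differ by a factor of at most $8$.

Let $f(x_j)$ be the minimum of $R$ over the one or two blocks containing $x_j$, and let
$f$ be linear on each block. At both ends of $I_j$ the value of $f$ is at most
$\min_{I_j}R$, so $f\le R$. The bounds on $f(0)$ and $f(n)$ hold because $R(0)=0$,
$d_1=d_J=1$ and $R'$ is bounded. Both $f(x_{j-1})$ and $f(x_j)$ are values taken by $R$
on $I_j$ or a neighboring block. Therefore
\begin{equation}\label{sum}
\int_0^nf'(x)^2\dd x\le\sum_{j=1}^J\frac{(D_{j-1}+D_j+D_{j+1})^2}{d_j}
\le C\sum_{j=1}^J\frac{D_j^2}{d_j}.
\end{equation}

Let $(Y_i)$ be the martingale of Lemma \ref{gordin} for $R$, and put
$Y_j^*:=\max_{x_{j-1}\le i\le x_j}|Y_i-Y_{x_{j-1}}|$. Then $D_j\le2Y_j^*+C$. The
increments of $(Y_i)$ are bounded, so the maximal form of the Azuma--Hoeffding
inequality \cite{Hoeffding} gives
$$\P\big(Y_j^*\ge u\,\big|\,\F_{x_{j-1}}\big)\le2e^{-u^2/(Cd_j)},\qquad u>0 .$$
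As $d_j\ge1$, there is a non-random $\varepsilon>0$, independent of $j$ and $n$, such that
$$\E\big(e^{\varepsilon D_j^2/d_j}\,\big|\,\F_{x_{j-1}}\big)\le2 .$$
Each $D_j$ is $\F_{x_j}$-measurable. Successive conditioning and Markov's inequality
yield
$$\P\Big(\varepsilon\sum_{j=1}^J\frac{D_j^2}{d_j}\ge4\ln n\Big)\le2^Jn^{-4}\le n^{-2}.$$
By the Borel--Cantelli lemma, almost surely the right side of \eqref{sum} is at most
$C\ln n$ for all large $n$.
\hfill$\Box$

\end{document}
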